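\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\Hh}{\dot H^{\frac12}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[A short proof of sharp ill-posedness of DKG in 1d]{A short proof of the sharp ill-posedness of the Dirac-Klein-Gordon system in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Machihara and Okamoto proved that the one-dimensional Dirac-Klein-Gordon system
exhibits norm inflation at every point of $H^{-1/2}\times H^{1/2}\times H^{-1/2}$.
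We give a short, self-contained proof which treats all masses and all initial data directly.
An explicit collision of two travelling waves and one contraction argument
reduce the theorem to the fact that $H^{1/2}(\R)$ is not an algebra.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirac-Klein-Gordon system on the line,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
& (i\gamma_0\dt+\gamma_1\dx)\psi+m\psi=\phi \psi, \\
& (\dt^2-\dx^2+M^2)\phi=\psi^{\ast}\gamma_0\psi,
\end{aligned}
\right.
\qquad
\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma_1=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},
\end{equation}
for a spinor $\psi=\bigl(\begin{smallmatrix}\psi_1\\ \psi_2\end{smallmatrix}\bigr)$
with values in $\C^2$ and a real scalar field $\phi$.
The masses $m,M\ge0$ are constants, and $\psi^*$ is the conjugate transpose.
The initial values of $(\psi,\phi,\dt\phi)$ are prescribed in
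$H^s(\R)\times H^r(\R)\times H^{r-1}(\R)$.
With $\lr{\xi}=(1+\xi^2)^{1/2}$, we write
\[
\|f\|_{H^s}=\|\lr{\xi}^s\wh f\|_{L^2},\qquad
\|f\|_{\Hh}=\||\xi|^{\frac12}\wh f\|_{L^2}.
\]

\subsection{Known results}
Global well-posedness for $(s,r)=(1,1)$ goes back to Chadam \cite{Cha}.
Machihara, Nakanishi and Tsugawa \cite{MNT} established local well-posedness
whenever $|s|\le r\le s+1$ and $(s,r)\ne(-\frac12,\frac12)$.
Outside the closed region $|s|\le r\le s+1$ the problem is ill-posed,
by the combined results of \cite{MNT,MO1,MO2}.
The introduction of \cite{MO} gives a fuller history.
As in that paper, we refer to $(s,r)=(-\frac12,\frac12)$ as the critical point.

\subsection{Previous work at the critical point}
At this point the solution map fails to be twice differentiable at zero \cite{MNT}.
Machihara and Okamoto \cite{MO} completed the classification by proving norm inflation,
which is Theorem \ref{IP} below. Theirs is the only earlier proof that we know.
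It follows the method of Iwabuchi and Ogawa \cite{IO} (see also \cite{Kis}).
The solution is expanded in a power series, all terms are estimated inductively
in the modulation space $M^0_{2,1}$, and a Fourier computation shows that the quadratic term
dominates when amplitude, frequency and time are suitably related.
This is carried out for $m=M=0$ and inflation at zero.
For the general case, \cite{MO} refers to the argument of \cite{Oka}.

\subsection{Main theorem}
Our purpose is a simpler proof of the full statement.

\begin{thm}[Machihara and Okamoto \cite{MO}]\label{IP}
Let $m,M\ge0$, let
$(\psi_0,\phi_0,\phi_1)\in H^{-\frac12}(\R)\times H^{\frac12}(\R)\times H^{-\frac12}(\R)$,
and let $\eps>0$. Then one can find a time $t_\eps\in(0,\eps)$ and a solution
$(\psi_\eps,\phi_\eps)$ of \eqref{DKG} on $[0,t_\eps]$ with
\begin{gather}
\|\psi_\eps(0)-\psi_0\|_{H^{-\frac12}}+\|\phi_\eps(0)-\phi_0\|_{H^{\frac12}}
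+\|\dt\phi_\eps(0)-\phi_1\|_{H^{-\frac12}}<\eps, \label{close}\\
\|\phi_\eps(t_\eps)\|_{H^{\frac12}}>\eps^{-1}. \label{large}
\end{gather}
\end{thm}

The solution we construct has $C_0^\infty$ data, and $(\psi_\eps,\phi_\eps,\dt\phi_\eps)$
is continuous in time with values in $(L^2\cap L^4)\times H^1\times L^2$.

The idea is as follows. Take two bump functions $f$ and $g$, compress them to width $\tau$,
and let their derivatives travel towards each other as free massless spinors.
The scalar field they generate is explicit, and at time $\tau$ it equals $(fg)(x/\tau)$.
Thus the size of the data is governed by $\|f\|_{\Hh}+\|g\|_{\Hh}$, and that of the
output by $\|fg\|_{\Hh}$, whatever $\tau$ is.
The first quantity can be small while the second is large.
The two spinors have $L^4$ norm $O(\tau^{-3/4})$ and act only for time $\tau$.
Hence all remaining terms, including the masses and the interaction with the given data,
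contribute $O(\tau^{1/4})$.
Since $f$ and $g$ are fixed before $\tau$ is chosen, no parameters have to be balanced.

The interaction we exploit is the one singled out in \cite{MNT,MO}, and our $f$ and $g$ are
physical-space relatives of the data in \cite{MO}.
The null-coordinate identity behind the explicit solution and the failure of the
algebra property are classical.
Comparison with an explicit solution of a reduced equation is the strategy of
Christ, Colliander and Tao \cite{CCT}.
Tao \cite{Tao} used the dilation invariance of $\Hh$ to turn growth of a smooth solution
into short-time ill-posedness for one-dimensional wave maps.
Reaching general data by perturbing a smooth approximation is standard, see \cite{Oh,Oka}.
Our contribution is the combination of the exact product formula with the $L^4$ estimate
of the remainder. The proof uses no result from the papers cited above.

\section{Proof of Theorem \ref{IP}}

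By density and the triangle inequality, we may assume that
$\psi_0,\phi_0,\phi_1\in C_0^\infty(\R)$. These data and the masses are fixed from now on.

\subsection{Preliminaries and the explicit solution}
In terms of $u=\frac12(\psi_1-\psi_2)$ and $v=\frac12(\psi_1+\psi_2)$,
the system \eqref{DKG} reads
\begin{equation}\label{DKG2}
\left\{
\begin{aligned}
&(\dt+\dx)u=i(m-\phi)v,\\
&(\dt-\dx)v=i(m-\phi)u,\\
&(\dt^2-\dx^2)\phi=4\Re(u\ol v)-M^2\phi.
\end{aligned}
\right.
\end{equation}
Let $(u_0,v_0)$ correspond to $\psi_0$. We put $Y=L^2(\R)\cap L^4(\R)$,
normed by the sum of the two norms.

Let $f,g\in C_0^\infty((-1,1))$ be real-valued and let $0<\tau\le1$. Define
\[
a(x)=f\Big(\frac x\tau+1\Big),\qquad b(x)=g\Big(\frac x\tau-1\Big),
\]
and
\[
U(t,x)=a'(x-t),\qquad V(t,x)=-b'(x+t),\qquad \Phi(t,x)=a(x-t)\,b(x+t).
\]
Differentiation gives
\begin{equation}\label{model}
(\dt+\dx)U=0,\qquad(\dt-\dx)V=0,\qquad(\dt^2-\dx^2)\Phi=4UV.
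\end{equation}
The supports of $a$ and $b$ lie in the disjoint intervals $(-2\tau,0)$ and $(0,2\tau)$,
and both are moved into $(-\tau,\tau)$ at time $\tau$. More precisely,
\begin{equation}\label{product}
\Phi(0,x)=\dt\Phi(0,x)=0,\qquad \Phi(\tau,x)=(fg)(x/\tau).
\end{equation}
Finally, a change of variables shows that, for all $t$,
\begin{equation}\label{size}
\|U(t)\|_Y+\|V(t)\|_Y\le C\tau^{-\frac34},\qquad
\|\Phi(t)\|_{L^2}+\|\Phi(t)\|_{L^\infty}\le C,
\end{equation}
where $C$ depends only on $f$ and $g$.

\subsection{Estimate of the remainder}
The essential feature of the next lemma is that $R$ does not depend on $f$ and $g$.

\begin{lem}\label{lem:rem}
There is a constant $R$, depending only on $(\psi_0,\phi_0,\phi_1)$, with the following property.
For any real $f,g\in C_0^\infty((-1,1))$ and all sufficiently small $\tau>0$
(depending on $f,g$, the data and the masses), the system \eqref{DKG2} has a solution on $[0,\tau]$ with
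\begin{equation}\label{data}
(u,v,\phi,\dt\phi)(0)=(u_0+a',\,v_0-b',\,\phi_0,\,\phi_1)
\end{equation}
and
\[
\|\phi(\tau)-(fg)(\cdot/\tau)\|_{H^1}\le R.
\]
\end{lem}

\begin{proof}
We look for $(u,v,\phi)=(U+p,V+q,\Phi+w)$.
By \eqref{model} and \eqref{product}, the unknown $z=(p,q,w)$ has to solve
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&(\dt+\dx)p=F_1,\qquad(\dt-\dx)q=F_2,\qquad(\dt^2-\dx^2)w=F_3,\\
&(p,q,w,\dt w)(0)=(u_0,v_0,\phi_0,\phi_1),
\end{aligned}
\right.
\end{equation}
where $F=(F_1,F_2,F_3)$ is given by
\begin{align*}
F_1(z)&=i(m-\Phi-w)(V+q),\\
F_2(z)&=i(m-\Phi-w)(U+p),\\
F_3(z)&=4\Re(U\ol q+pV+p\ol q)-M^2(\Phi+w).
\end{align*}
Note that the product $UV$ has cancelled.

Let $X$ be the Banach space of all $z$ with $w$ real-valued and
$(p,q,w,\dt w)\in C([0,\tau];Y\times Y\times H^1\times L^2)$, and let
$Z=C([0,\tau];Y\times Y\times L^2)$. Both carry the supremum norm in time.
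Translations form a strongly continuous group of isometries of $Y$.
Together with the energy inequality for the wave equation, this shows that
for a given $F\in Z$ with $F_3$ real, the linear problem \eqref{lin} has a unique
solution $z\in X$, and
\begin{equation}\label{energy}
\|z\|_X\le C_0\big(D+\tau\|F\|_Z\big),\qquad
D=\|(u_0,v_0,\phi_0,\phi_1)\|_{Y\times Y\times H^1\times L^2}.
\end{equation}
Here $C_0\ge1$ is an absolute constant, because $\tau\le1$. We set $R=C_0(D+1)$.

Every product in $F(z)$ is controlled by one of the inequalities
\[
\|hk\|_Y\le\|h\|_{L^\infty}\|k\|_Y,\qquad \|hk\|_{L^2}\le\|h\|_Y\|k\|_Y,
\]
and $\|w\|_{L^\infty}\lesssim\|w\|_{H^1}$.
Moreover, each product contains at most one of the large factors $U$, $V$.
The same applies to the differences
\begin{align*}
F_1(z)-F_1(\wt z)&=i(m-\Phi-w)(q-\wt q)-i(w-\wt w)(V+\wt q),\\
F_3(z)-F_3(\wt z)&=4\Re\big((U+p)\ol{(q-\wt q)}+(p-\wt p)\ol{(V+\wt q)}\big)-M^2(w-\wt w),
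\end{align*}
and $F_2$ is symmetric to $F_1$.
Hence \eqref{size} yields, for $\|z\|_X,\|\wt z\|_X\le R$,
\[
\|F(z)\|_Z\le K\tau^{-\frac34},\qquad
\|F(z)-F(\wt z)\|_Z\le K\tau^{-\frac34}\|z-\wt z\|_X,
\]
where $K$ depends on $f,g,R,m,M$ but not on $\tau$.

Now let $C_0K\tau^{1/4}\le\frac12$. By \eqref{energy}, the map which sends $z$ to the solution
of \eqref{lin} with source $F(z)$ is a contraction of the closed ball of radius $R$ in $X$.
Its fixed point gives the required solution, since
$\phi(\tau)-(fg)(\cdot/\tau)=w(\tau)$ by \eqref{product}.
\end{proof}

\subsection{Lower bound and conclusion}
It remains to choose $f$ and $g$.
We use that $\|\cdot\|_{\Hh}$ is invariant under translations and dilations.
The following lemma is the classical failure of the algebra property.

\begin{lem}\label{lem:alg}
There are real-valued $f_n,g_n\in C_0^\infty((-1,1))$ such that, as $n\to\infty$,
\[
\|f_n\|_{\Hh}+\|g_n\|_{\Hh}\to0,\qquad\|f_ng_n\|_{\Hh}\to\infty.
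\]
\end{lem}

\begin{proof}
Fix a real $\chi\in C_0^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$.
Put $\chi_j(x)=\chi(2^jx)$ and
\[
f_n=n^{-\frac16}\chi_n,\qquad g_n=n^{-\frac23}\sum_{j=0}^{n-1}\chi_j.
\]
For $j<n$ we have $\chi_j=1$ on the support of $\chi_n$, so $f_ng_n=n^{1/6}\chi_n$.
Since $\|\chi_n\|_{\Hh}=\|\chi\|_{\Hh}>0$, the claims about $f_n$ and $f_ng_n$ follow.
By the Cauchy-Schwarz inequality,
\[
\|g_n\|_{\Hh}^2\le2n^{-\frac43}\sum_{0\le j\le k<n}\|\xi\wh{\chi_j}\|_{L^2}\|\wh{\chi_k}\|_{L^2}
\lesssim n^{-\frac43}\sum_{0\le j\le k<n}2^{\frac{j-k}2}\lesssim n^{-\frac13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{IP}]
Let $R$ be the constant of Lemma \ref{lem:rem}. By Lemma \ref{lem:alg}, we can fix $f,g$ with
\[
\|f\|_{\Hh}+\|g\|_{\Hh}<\frac\eps2,\qquad\|fg\|_{\Hh}>R+\eps^{-1}.
\]
Then take $t_\eps=\tau\in(0,\eps)$ small enough for Lemma \ref{lem:rem}, and let
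$(\psi_\eps,\phi_\eps)$ be the resulting solution of \eqref{DKG}.
By \eqref{data}, the scalar data are unchanged, and $\psi_\eps(0)-\psi_0$ has components
$a'-b'$ and $-a'-b'$. Since $\xi^2\lr{\xi}^{-1}\le|\xi|$,
\[
\|\psi_\eps(0)-\psi_0\|_{H^{-\frac12}}
\le2\big(\|a\|_{\Hh}+\|b\|_{\Hh}\big)
=2\big(\|f\|_{\Hh}+\|g\|_{\Hh}\big)<\eps.
\]
This is \eqref{close}. On the other hand,
\[
\|\phi_\eps(\tau)\|_{H^{\frac12}}
\ge\|(fg)(\cdot/\tau)\|_{\Hh}-\|\phi_\eps(\tau)-(fg)(\cdot/\tau)\|_{H^1}
\ge\|fg\|_{\Hh}-R>\eps^{-1},
\]
which is \eqref{large}.
\end{proof}

\begin{rem}
The product inequalities in the proof of Lemma \ref{lem:rem} show that the right-hand side of
\eqref{DKG2} is Lipschitz from bounded subsets of $Y\times Y\times H^1$ to $Y\times Y\times L^2$.
By Gronwall's inequality, solutions are therefore unique in $X$.
As $H^1\subset Y$, our solution coincides on $[0,t_\eps]$ with the global
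$H^1\times H^1\times L^2$ solution of \cite{Cha}.
So the inflation occurs along the usual flow for smooth data.
\end{rem}

\end{document}
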